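\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Haus}{\mathbf{HLoc}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{\mathfrak{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A cartesian closed category of Hausdorff locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that (1) the Hausdorff locales which are colimits, among
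Hausdorff locales, of overt compact ones form a coreflective and
cartesian closed category; and (2) Escard\'o's compactly generated
Hausdorff locales, for which the colimit is taken among all locales,
do not form a cartesian closed category. They lack binary products, and
no full subcategory of them containing the natural numbers and a
convergent sequence is cartesian closed. These results settle the
problem of cartesian closedness for compactly generated Hausdorff
locales. The proof of (1) is valid in every topos. The proof of (2)
shows that the Kleene--Kreisel space $\N^{\N^{\N}}$ is not Hausdorff as
a locale, which strengthens Schr\"oder's theorem that it is not regular.
\end{abstract}

\maketitle

Neither topological spaces nor locales form a cartesian closed category.
For spaces, the standard remedy is to work with Hausdorff $k$-spaces, as
Brown \cite{Brown} and Steenrod \cite{Steenrod} did. For locales, Hyland
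\cite{Hyland} proved that the exponentiable objects are exactly the
locally compact ones, and Heckmann \cite{Heckmann} obtained further
function spaces by enlarging the category. Classically, Hausdorff
$k$-spaces can of course be viewed as locales. However, their theory
relies on points, and a Hausdorff space need not be Hausdorff as a
locale in the sense of Isbell \cite{Isbell}. A localic theory was begun
by Escard\'o \cite{Escardo}, who called a Hausdorff locale
\emph{compactly generated} if it is the colimit of its compact
sublocales. Extending work of Hofmann and Lawson \cite{HL}, he
characterized these locales by means of the second Lawson dual of the
frame of opens. His paper left open whether they form a cartesian closed
category, and to our knowledge this has not been decided since.

We shall show that they do not, and that one change in the definition
gives a category which does: the colimit has to be formed in the
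category of Hausdorff locales. The main tool is the directed set
$\TT(X)$ of overt compact sublocales of a Hausdorff locale $X$. We prove
first that its Hausdorff colimit receives exactly the same maps from
overt compact Hausdorff locales as $X$ does, and then that
exponentiation by such a locale preserves the Hausdorff property. It
follows that these colimits form a complete, cocomplete and cartesian
closed full subcategory of locales, which contains $\N$ and $\R$. No
points, excluded middle or choice are used. Overtness is automatic in
classical logic, and we show that constructively it cannot be dropped.

Michael \cite{Michael} showed that the $k$-modification of a completely
regular space can fail to be regular, and Schr\"oder \cite{Schroder}
proved that the Kleene--Kreisel space $\N^{\N^{\N}}$ is not regular.
These results do not decide the question above, because Hausdorff
locales need not be regular. In the last section we give a criterion for
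a space to be non-Hausdorff as a locale. We apply it to $\N^{\N^{\N}}$
and to the $k$-product of two zero-dimensional spaces, and so obtain the
negative answer for Escard\'o's category.

\section{Preliminaries}

Our references for locales are \cite{Stone}, \cite[Part C]{Elephant} and
\cite{JT}. This section and the next are constructive, in the sense of
being valid in any elementary topos.

The frame of a locale $X$ is written $\OO(X)$, and a map
$f:Y\to X$ is a frame homomorphism $f^*:\OO(X)\to\OO(Y)$. The category
$\Loc$ of locales is complete and cocomplete. Its colimits are limits of
frames, which are computed on the underlying sets. The map $f$ is a
\emph{surjection} if $f^*$ is injective, and is the inclusion of a
\emph{sublocale} if $f^*$ is surjective. Every map is a surjection onto
a sublocale, its \emph{image}. For a sublocale $T$ of $X$ we write
$i_T:T\to X$ for the inclusion and $u|_T$ for $i_T^*(u)$.

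For $u\in\OO(X)$, the \emph{closed} sublocale $\cs(u)$ has the frame
${\uparrow}u$, with restriction map $v\mapsto v\vee u$. A map $f:Y\to X$
factors through $\cs(u)$ iff $f^*(u)=0$. Hence the pullback of $\cs(u)$
along $f$ is $\cs(f^*(u))$, and $\bigcap_i\cs(u_i)=\cs(\bigvee_iu_i)$.

A locale $X$ is \emph{Hausdorff} if its diagonal is a closed sublocale
of $X\times X$. Equivalently, the equalizer of any two parallel maps into
$X$ is closed. Since closed sublocales are stable under intersections, a
locale with a jointly monic family of maps to Hausdorff locales is
Hausdorff. In particular, the full subcategory $\Haus$ of Hausdorff
locales is closed under sublocales and limits. Regular locales are
Hausdorff.

A locale $X$ is \emph{compact} if every directed subset of $\OO(X)$ with
join $1$ contains $1$. It is \emph{overt} if the map $X\to 1$ is open.
With excluded middle, all locales are overt. Compactness and overtness
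are both preserved by finite products, finite coproducts and images. We
need three further known results.

(A) (Vermeulen \cite{Vermeulen}) A compact sublocale of a Hausdorff
locale is closed. A compact Hausdorff locale is regular, and hence
locally compact.

(B) (Hyland \cite{Hyland}) If $T$ is locally compact, the functor
$(-)\times T$ on $\Loc$ has a right adjoint $(-)^T$.

(C) (Joyal and Tierney \cite[Chapter V]{JT}) If $T$ is overt, every
projection $\pi:Y\times T\to Y$ is open. Thus $\pi^*$ has a left adjoint
$\exists_Y$, and $y^*\circ\exists_Y=\exists_{Y'}\circ(y\times T)^*$ for
every map $y:Y'\to Y$.

\section{The existence of a cartesian closed category of Hausdorff
locales}

We begin with the standard construction of colimits in $\Haus$.

\begin{lem}\label{reflection}
The frame of any locale $Y$ has a largest Hausdorff subframe $\OO(hY)$.
The surjection $Y\to hY$ is the reflection of $Y$ in $\Haus$.
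\end{lem}

\begin{proof}
Let $\OO(hY)$ be the subframe generated by all Hausdorff subframes of
$\OO(Y)$. The maps from $hY$ to the corresponding Hausdorff locales are
jointly monic, so $hY$ is Hausdorff. Let $f:Y\to Z$ with $Z$ Hausdorff.
The subframe $f^*(\OO(Z))$ is the frame of a sublocale of $Z$, so it is
Hausdorff and is contained in $\OO(hY)$. Thus $f$ factors through $hY$.
The factorization is unique because $Y\to hY$ is a surjection.
\end{proof}

So $\Haus$ is cocomplete: one forms the colimit in $\Loc$ and applies
$h$.

An overt compact Hausdorff locale will be called a \emph{test locale}.
A \emph{$k_H$-locale} is a colimit in $\Haus$ of a small diagram of test
locales. We denote the full subcategory of $k_H$-locales by $\KK$.

For a Hausdorff locale $X$, let $\TT(X)$ be the set of overt compact
sublocales of $X$, ordered by inclusion. This set is directed, since it
contains the empty sublocale and, together with $S$ and $T$, the image
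of $S+T$. Every map from a test locale to $X$ factors through a member of
$\TT(X)$, namely its image.

Let $CX$ be the colimit of $\TT(X)$ in $\Loc$. Its frame is
\[
\OO(CX)=\Big\{w\in\prod_{T\in\TT(X)}\OO(T):
w_S=w_T|_S\text{ whenever }S\subseteq T\Big\},
\]
and the canonical map $\varepsilon:CX\to X$ is given by
$\varepsilon^*(u)=(u|_T)_T$. Put
\[
kX=h(CX).
\]
This is the colimit of $\TT(X)$ in $\Haus$, so it belongs to $\KK$. We
write $j_T:T\to kX$ for the colimit injections. By Lemma
\ref{reflection},
\[
\varepsilon^*(\OO(X))\subseteq\OO(kX)\subseteq\OO(CX),
\]
and $\varepsilon$ induces a map $\kappa_X:kX\to X$ with
$\kappa_X\circ j_T=i_T$.

\begin{lem}\label{lifting}
Let $X$ be a Hausdorff locale and $S$ a test locale. Every map $S\to X$
has exactly one lift along $\kappa_X$.
\end{lem}

\begin{proof}
The given map factors through some $D\in\TT(X)$. It is therefore enough
to show that the pullback $D'\to D$ of $\kappa_X$ along $i_D$ is an
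isomorphism.

By (A), $D=\cs(u)$ for some $u\in\OO(X)$. Hence
\[
\OO(D')=\{w\in\OO(kX):w\geq\varepsilon^*(u)\}.
\]
The injection $j_D$ induces a section $D\to D'$ of the map $D'\to D$.
The frame homomorphism of this section is $\rho(w)=w_D$, and we show that
$\rho$ is bijective.

Claim 1. $\rho$ is surjective.

Each element of $\OO(D)$ has the form $v|_D$ with $v\in\OO(X)$. The
family $w=\varepsilon^*(v\vee u)$ lies in $\OO(D')$, and $w_D=v|_D$
because $u|_D=0$.

Claim 2. $\rho$ is injective.

Let $w,w'\in\OO(D')$ satisfy $w_D=w'_D$, and let $T\in\TT(X)$ contain
$D$. As a sublocale of $T$, the locale $D$ is $\cs(u|_T)$. So the
restriction $\OO(T)\to\OO(D)$ is injective on ${\uparrow}(u|_T)$. Both
$w_T$ and $w'_T$ lie in this set and restrict to $w_D$, hence
$w_T=w'_T$. Since $\TT(X)$ is directed, each of its members is contained
in such a $T$. Therefore $w=w'$.

Thus the section is an isomorphism, and so is $D'\to D$.
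\end{proof}

\begin{lem}\label{power}
If $Z$ is a Hausdorff locale and $T$ is a test locale, then the
exponential $Z^T$ exists in $\Loc$ and is Hausdorff.
\end{lem}

\begin{proof}
The exponential exists by (A) and (B). Let $f,g:Y\to Z^T$. The equalizer
of their transposes $Y\times T\to Z$ is $\cs(u)$ for some
$u\in\OO(Y\times T)$. For any map $y:Y'\to Y$ we have
\[
\begin{array}{rcl}
fy=gy&\Longleftrightarrow&(y\times T)^*(u)=0\\
&\Longleftrightarrow&\exists_{Y'}((y\times T)^*(u))=0\\
&\Longleftrightarrow&y^*(\exists_Y(u))=0.
\end{array}
\]
The second equivalence holds because $\exists_{Y'}$ is left adjoint to a
map preserving $0$, and the third follows from (C). So the equalizer of
$f$ and $g$ is the closed sublocale $\cs(\exists_Y(u))$.
\end{proof}

With these two lemmas we can follow the usual construction of convenient
categories of spaces, in which a function space is obtained from a limit
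of exponentials by test objects (cf.\ \cite{Day}, \cite{ELS}).

\begin{thm}\label{main}
The category $\KK$ has the following properties.

(i) It is coreflective in $\Haus$, with coreflection $\kappa_X:kX\to X$.
A Hausdorff locale $X$ belongs to $\KK$ iff $\kappa_X$ is an
isomorphism.

(ii) It is complete and cocomplete. Its binary product is
$X\otimes Y=k(X\times Y)$.

(iii) It is cartesian closed. Its exponential is
\[
[Y,Z]=k\Big(\varprojlim_{T\in\TT(Y)}Z^T\Big).
\]
\end{thm}

\begin{proof}
Let $X$ be Hausdorff and let $Y$ be the colimit in $\Haus$ of test
locales $S_i$. On $\Haus$ we have
$\Hom(Y,-)\cong\varprojlim_i\Hom(S_i,-)$. So, by Lemma \ref{lifting},
composition with $\kappa_X$ is a bijection $\Hom(Y,kX)\to\Hom(Y,X)$.
As $kX\in\KK$, this proves (i). Statement (ii) follows because $\Haus$ is
complete and cocomplete, with limits as in $\Loc$.

For (iii), let $X,Y,Z\in\KK$. Given maps $a:S\to X$ and $b:T\to Y$ from
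test locales, let $a\boxtimes b:S\times T\to X\otimes Y$ be the unique
lift of $a\times b$.

Claim 1. The maps $i_S\boxtimes i_T$, for $S\in\TT(X)$ and $T\in\TT(Y)$,
exhibit $X\otimes Y$ as the colimit in $\Haus$ of the locales
$S\times T$.

The assignment $(S,T)\mapsto S\times T$ is a monotone map from the
directed set $\TT(X)\times\TT(Y)$ to $\TT(X\times Y)$. Its image is
cofinal, because any $D\in\TT(X\times Y)$ is contained in the product of
its images in $X$ and in $Y$. So restricting the diagram along this map
does not change the colimit.

Now put $L=\varprojlim_{T\in\TT(Y)}Z^T$, with projections $p_T$. This
locale is Hausdorff by Lemma \ref{power}. By Claim 1 and (i),
\[
\begin{array}{rcl}
\Hom(X\otimes Y,Z)
&\cong&\varprojlim_{S}\varprojlim_{T}\Hom(S\times T,Z)\\
&\cong&\varprojlim_{S}\varprojlim_{T}\Hom(S,Z^T)\\
&\cong&\varprojlim_{S}\Hom(S,L)\\
&\cong&\Hom(X,L).
\end{array}
\]

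Claim 2. This bijection is natural in $X$.

Write $\Lambda$ for transposition in $\Loc$. The maps $f:X\otimes Y\to Z$
and $g:X\to L$ correspond iff
\begin{equation}\label{transpose}
p_T\circ g\circ a=\Lambda\big(f\circ(a\boxtimes i_T)\big)
\end{equation}
for all $T\in\TT(Y)$ and all $a=i_S$ with $S\in\TT(X)$. Equation
\eqref{transpose} is preserved when $a$ is precomposed with a map of
test locales. So it then holds for every map $a$ from a test locale to
$X$. Let $x:X'\to X$ be a map in $\KK$ and let $a':S\to X'$ be a map from
a test locale. Uniqueness of lifts gives
\[
(x\otimes Y)\circ(a'\boxtimes i_T)=(x\circ a')\boxtimes i_T.
\]
Taking $a=x\circ a'$ in \eqref{transpose}, we see that
$f\circ(x\otimes Y)$ corresponds to $g\circ x$.

Finally, $\Hom(X,L)\cong\Hom(X,kL)$ naturally in $X\in\KK$, by (i).
Hence $kL$ is the exponential $[Y,Z]$.
\end{proof}

\begin{rmk}
(1) A replete full coreflective subcategory is closed under colimits.
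So $\KK$ is the smallest such subcategory of $\Haus$ containing the test
locales.

(2) If $T$ is a test locale, then $T$ is the largest member of $\TT(T)$.
Thus $[T,Z]$ is the coreflection of Hyland's exponential $Z^T$.

(3) The passage from $CX$ to $kX$ is analogous to the passage from
$k$-spaces to $k_R$-spaces in the completely regular setting (see
\cite{Michael}). This explains the name.
\end{rmk}

\begin{exam}
Let $X$ be a Hausdorff locale. Let $\mathcal U$ be the set of open
sublocales of $X$ contained in some member of $\TT(X)$, and suppose that
$\mathcal U$ covers $X$. Then $X\in\KK$.

To see this, take a cocone $(f_T:T\to Z)$ on $\TT(X)$. For
$U\in\mathcal U$, let $f_U$ be the restriction of $f_T$ to $U$, where
$U\subseteq T$. By directedness, $f_U$ does not depend on $T$. So the
maps $f_U$ agree on overlaps and glue to a unique map $f:X\to Z$. Given
$T\in\TT(X)$ and $U\in\mathcal U$, some member of $\TT(X)$ contains both,
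so $f$ and $f_T$ agree on $T\cap U$. These open sublocales cover $T$,
hence $f\circ i_T=f_T$.

In particular, in a topos with a natural numbers object, $\KK$ contains
the discrete locale $\N$ and the locale $\R$ of real numbers. Here one
uses the singletons and the intervals $[-n,n]$ respectively. By Theorem
\ref{main}, every finite type over $\N$ and $\R$ is therefore
interpreted by a Hausdorff locale.
\end{exam}

With excluded middle, $\KK$ contains all compact Hausdorff locales. The
next result shows that this cannot be achieved constructively, whatever
definition one adopts.

\begin{thm}
Suppose that some cartesian closed full subcategory $\CC$ of $\Haus$
contains all compact Hausdorff locales. Then the law of excluded middle
holds.
\end{thm}

\begin{proof}
The frame $\OO(1)$ consists of the truth values. Let $p$ be one of them.
The closed sublocale $\cs(p)$ of $1$ and the locale $2=1+1$ are compact
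Hausdorff. Finite products in $\Loc$ of compact Hausdorff locales lie in
$\CC$, so they are also products in $\CC$.

Let $E$ be the exponential of $2$ by $\cs(p)$ in $\CC$, and let
$e_0,e_1:1\to E$ be the transposes of the two constant maps. Since $E$
is Hausdorff, their equalizer in $\Loc$ is $\cs(q)$ for a truth value
$q$. For a compact Hausdorff locale $S$, the map $S\to1$ factors through
$\cs(q)$ iff the two constant maps $S\times\cs(p)\to2$ are equal, that
is, iff $S\times\cs(p)$ is empty.

Taking $S=\cs(q)$, we find that $\cs(q\vee p)$ is empty, so $q\vee p$
holds. Taking $S=1$, we find that $p$ implies $\neg q$. Hence $q$
implies $\neg p$, and $p\vee\neg p$ follows.
\end{proof}

\section{Products and function spaces of compactly generated locales}

From now on we work in ZFC. All locales are then overt, and compact
Hausdorff locales are spatial, so the test locales are the compact
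Hausdorff spaces \cite[III.1]{Stone}. The compactly generated Hausdorff
locales of \cite{Escardo} are the Hausdorff locales $X$ for which
$\varepsilon:CX\to X$ is an isomorphism. Let $\EE$ be their category.
A colimit in $\Loc$ which happens to be Hausdorff is also a colimit in
$\Haus$, so $\EE\subseteq\KK$. Our aim is to prove that $\EE$ is not
cartesian closed.

A Hausdorff space is \emph{strongly Hausdorff} if its locale is
Hausdorff. This holds for every regular Hausdorff space. The
\emph{$k$-modification} of a Hausdorff space has as open sets those
subsets which meet each compact subspace in a relatively open set. A
\emph{$k$-space} is a Hausdorff space equal to its $k$-modification.

\begin{lem}\label{spatial}
If $X$ is a Hausdorff locale, then its space of points $\pt X$ is
Hausdorff, and $CX$ is the locale of the $k$-modification of $\pt X$.
Consequently $\EE$ is equivalent to the category of strongly Hausdorff
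$k$-spaces and continuous maps.
\end{lem}

\begin{proof}
The functor $\pt$ preserves products and takes closed sublocales to
closed subspaces, so $\pt X$ is Hausdorff. Every compact subspace of
$\pt X$ gives a compact sublocale of $X$. Every compact sublocale arises
in this way, since it is spatial. A compatible family of open subsets of
the compact subspaces is the same thing as an open set of the
$k$-modification, which gives the description of $CX$. The last
statement follows because Hausdorff spaces are sober.
\end{proof}

We identify $\EE$ with this category of spaces. It contains all
metrizable spaces, and in particular the one-point compactification
$\N_\infty$ of $\N=\{0,1,2,\dots\}$.

Let $A$ be the set of finite sequences of natural numbers, $B=\N^\N$ the
set of infinite ones, and $G=A\cup B$. For $t\in G$, we write $|t|$ for
its length and $t|n$ for its initial segment of length $n$. For $s\in A$,
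we write $sj$ for $s$ followed by the number $j$. The \emph{cone} $[s]$ is
the set of members of $G$ extending $s$, including $s$ itself. ``Almost
all'' means all but finitely many.

The following criterion rests on the fact that two comparable maps into
a Hausdorff locale are equal. This is a known way of showing that a space
is not strongly Hausdorff (cf.\ \cite[III.1]{Stone}). The topology on
$A$ used in the proof is that of Arhangel'ski\u{\i} and Franklin
\cite{AF}.

\begin{thm}\label{criterion}
Let $X$ be a Hausdorff space with a family of points $(x_t)_{t\in G}$
such that

(i) $x_{sj}\to x_s$ as $j\to\infty$, for each $s\in A$;

(ii) $x_{t_n}\to x_\alpha$ whenever $\alpha\in B$ and
$t_n\in[\alpha|n]$ for all $n$; and

(iii) some open set $U$ contains every $x_s$ with $s\in A$ and no
$x_\alpha$ with $\alpha\in B$.

\noindent Then $X$ is not strongly Hausdorff.
\end{thm}

\begin{proof}
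Call $W\subseteq A$ open if, for each $s\in W$, we have $sj\in W$ for
almost all $j$. This defines a topology on $A$. Let $R$ be the frame of
regular open subsets of $A$. The map $r:\OO(A)\to R$ which sends $W$ to
the interior of $\cl W$ is a frame homomorphism. For $V$ open in $X$, put
\[
\varphi(V)=\{s\in A:x_s\in V\},\qquad
\gamma(V)=\{s\in A:x_t\in V\text{ for all }t\in[s]\}.
\]
The set $\varphi(V)$ is open by (i), so $f=r\circ\varphi$ is a frame
homomorphism $\OO(X)\to R$. The set $\gamma(V)$ is open because it is
closed under finite extensions. Put $g=r\circ\gamma$. As
$\gamma(V)\subseteq\varphi(V)$, we have $g\leq f$.

Claim 1. $g$ is a frame homomorphism.

The map $\gamma$ preserves finite intersections and the top element. It
remains to show, for any family $(V_i)$ of open subsets of $X$, that
\[
\gamma\Big(\bigcup_iV_i\Big)\subseteq\cl\Big(\bigcup_i\gamma(V_i)\Big).
\]
Let $s$ lie in the left side and let $W$ be an open neighbourhood of
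$s$. Extending $s$ one term at a time inside $W$, we obtain
$\alpha\in B\cap[s]$ with $\alpha|n\in W$ for all $n\geq|s|$. Then
$x_\alpha\in V_i$ for some $i$. We must have $\alpha|n\in\gamma(V_i)$ for
some $n$. Otherwise we could choose $t_n\in[\alpha|n]$ with
$x_{t_n}\notin V_i$ for all $n$, contrary to (ii). Increasing $n$, we get
$\alpha|n\in W\cap\gamma(V_i)$, as required.

Claim 2. If $X$ is strongly Hausdorff, then $f=g$.

Let $\cs(d)$ be the diagonal of the localic square of $X$. The element
$d$ is a join of open rectangles $V\oplus V'$. Each of these satisfies
$V\cap V'=\emptyset$, because $d$ restricts to $0$ on the diagonal. The
homomorphism determined by the pair $(f,g)$ sends such a rectangle to
\[
f(V)\wedge g(V')\leq f(V)\wedge f(V')=f(\emptyset)=0.
\]
Hence it sends $d$ to $0$. The corresponding map of locales factors
through the diagonal, and so $f=g$.

By (iii), however, $f(U)=A$ and $g(U)=\emptyset$. Thus $X$ is not
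strongly Hausdorff.
\end{proof}

To apply this, we have to know what products and exponentials in $\EE$
would be. Say that a space is \emph{countably separated} if countably
many clopen sets separate its points. The compact subspaces of such a
space embed in the Cantor space. Hence a countably separated $k$-space is
\emph{sequential}, that is, its sequentially closed subsets are closed.

For a space $X$, let $\FF(X)$ be the set of continuous maps $X\to\N$.
Write $f_m\Rightarrow f$ if each point of $X$ has a neighbourhood $N$
such that $f_m|_N=f|_N$ for almost all $m$. This says precisely that the
maps $f_m$ and $f$ together form a continuous map
$\N_\infty\times X\to\N$. We give $\FF(X)$ the topology whose closed sets
are the sets closed under $\Rightarrow$-limits. Then $\FF(\N)$ is the
Baire space $\N^\N$, and $\FF(\N^\N)$ is the \emph{Kleene--Kreisel
space} $\N^{\N^\N}$.

\begin{lem}\label{identify}
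Let $\CC$ be a full subcategory of $\EE$ containing $\N_\infty$ and a
one-point space.

(1) Suppose that $X,Y\in\CC$ are countably separated and have a product
$P$ in $\CC$. Then $P$ is a sequential space with underlying set
$X\times Y$, in which sequences converge iff they converge
coordinatewise.

(2) Suppose that $\CC$ is cartesian closed and contains $\N$. If
$X\in\CC$ is separable, metrizable and countably separated, then the
exponential of $\N$ by $X$ in $\CC$ is homeomorphic to $\FF(X)$.
\end{lem}

\begin{proof}
(1) The universal property, applied to the one-point space and to
$\N_\infty$, identifies the points and the convergent sequences of $P$.
The projections are continuous, so $P$ is countably separated. Being a
$k$-space, it is sequential.

(2) Let $E$ be the exponential. Its points are the continuous maps
$X\to\N$. The topological product $\N_\infty\times X$ is metrizable, so
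by (1) it is the product in $\CC$. The maps $\N_\infty\to E$ therefore
correspond to the continuous maps $\N_\infty\times X\to\N$. In other
words, $f_m\to f$ in $E$ iff $f_m\Rightarrow f$. Evaluation at a point of
$X$ is a map $E\to\N$ in $\CC$, and the evaluations at the points of a
countable dense set separate the points of $E$. So $E$ is countably
separated, hence sequential. Thus $E=\FF(X)$.
\end{proof}

\begin{exam}\label{product}
We construct two zero-dimensional objects $X_0,X_1$ of $\EE$ which have
no product in $\EE$. For $i\in\{0,1\}$, the space $X_i$ has underlying
set $G$. A subset $O$ is open in $X_i$ iff

(a) for each $\alpha\in O\cap B$, we have $[\alpha|n]\subseteq O$ for
some $n$;

(b) for each $s\in O\cap A$, we have $sj\in O$ for almost all $j$; and

(c) for each $s\in O\cap A$ with $|s|\equiv i\pmod 2$, we have
$[sj]\subseteq O$ for almost all $j$.

\noindent Cones and their complements satisfy (a)--(c), and the cones
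separate points. So $X_i$ is Hausdorff and countably separated. For
$s\in A$ and $J\in\N$, the set
\[
N(s,J)=[s]\setminus\bigcup_{j<J}[sj]
\]
is clopen. If $|s|\not\equiv i\pmod 2$, then every set of the form
\begin{equation}\label{nbhd}
\{s\}\cup\bigcup_{j\geq J}N(sj,J_j)
\end{equation}
is clopen as well: it satisfies (a)--(c), and its complement in $[s]$ is
a union of cones. By (a)--(c), each point has a neighbourhood base
consisting of cones, of sets $N(s,J)$, or of sets \eqref{nbhd}. Thus
$X_i$ is zero-dimensional, and so strongly Hausdorff.

In $X_i$ we have $t_n\to\alpha$ whenever $t_n\in[\alpha|n]$ for all $n$,
and $sj\to s$ for all $s\in A$. If $|s|\equiv i\pmod2$, we also have
$t_j\to s$ whenever $t_j\in[sj]$ for all $j$. These sequences show that
the complement of a sequentially closed set satisfies (a), (b) and (c)
respectively. So $X_i$ is sequential, hence a $k$-space, and
$X_i\in\EE$.

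Suppose that $P$ is a product of $X_0$ and $X_1$ in $\EE$. By Lemma
\ref{identify}(1), the points $x_t=(t,t)$ of $P$ satisfy (i) and (ii) of
Theorem \ref{criterion}. For (iii), it suffices to show that
$\{x_\alpha:\alpha\in B\}$ is sequentially closed.

Let $\alpha_m\in B$ and $(\alpha_m,\alpha_m)\to(t,t')$. The cones are
clopen in both spaces, so $t$ and $t'$ lie in the same cones, and $t=t'$.
Assume that $t=s\in A$. Choose $i$ with $|s|\not\equiv i\pmod2$. Each
$N(s,J)$ contains almost all terms $\alpha_m$, so each cone $[sj]$
contains only finitely many. We can therefore choose $J_j$ such that
$N(sj,J_j)$ contains none. The set \eqref{nbhd}, with $J=0$, is then a
neighbourhood of $s$ in $X_i$ containing no $\alpha_m$. This contradicts
$\alpha_m\to s$ in $X_i$. Hence $t\in B$.

By Theorem \ref{criterion}, $P$ is not strongly Hausdorff, contrary to
$P\in\EE$. So no such product exists.
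\end{exam}

One might hope to avoid this example by passing to a smaller category.
The next theorem shows that the same obstruction already occurs among
the finite types over $\N$.

\begin{thm}\label{kleene}
The Kleene--Kreisel space $\N^{\N^\N}$ is not strongly Hausdorff.
\end{thm}

\begin{proof}
The space is Hausdorff, since the evaluations are continuous. For
$i,n,j\in\N$, let $Q_{i,n,j}$ be the set of those $\beta\in\N^\N$ which
begin with
\[
i,\underbrace{0,\dots,0}_{n},j+1.
\]
These sets are nonempty, clopen and pairwise disjoint. For $t\in G$,
adopt the convention $t(-1)=0$, and let $x_t$ be the characteristic
function of
\[
\bigcup_{i<|t|}Q_{i,\,t(i-1),\,t(i)}.
\]
Each of the clopen sets $M_i=\{\beta:\beta(0)=i\}$ meets at most one
member of this union, so $x_t$ is continuous. We verify the conditions of
Theorem \ref{criterion}.

Claim 1. $x_{sj}\Rightarrow x_s$ for each $s\in A$.

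Put $i=|s|$ and $n=s(i-1)$. The functions $x_{sj}$ and $x_s$ differ only
on $Q_{i,n,j}$. For any $\beta$, the neighbourhood determined by its
first $n+2$ terms meets $Q_{i,n,j}$ for at most one $j$.

Claim 2. If $\alpha\in B$ and $t_n\in[\alpha|n]$ for all $n$, then
$x_{t_n}\Rightarrow x_\alpha$.

Indeed, $x_{t_n}$ and $x_\alpha$ agree on $M_i$ whenever $n>i$.

Claim 3. The set $F=\{x_\alpha:\alpha\in B\}$ is closed.

Let $\alpha_m\in B$ and $x_{\alpha_m}\Rightarrow f$. Fix $i$ and consider
$\beta=(i+1,0,0,\dots)$. All the functions $x_{\alpha_m}$ vanish at
$\beta$, and hence so does $f$. There is therefore a neighbourhood $N$ of
$\beta$ on which almost all $x_{\alpha_m}$ vanish identically. Choose
$n_0$ such that $Q_{i+1,n,j}\subseteq N$ for all $n\geq n_0$ and all $j$.
Since $x_{\alpha_m}$ takes the value $1$ on
$Q_{i+1,\,\alpha_m(i),\,\alpha_m(i+1)}$, we have $\alpha_m(i)<n_0$ for
almost all $m$.

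Thus the sequence $(\alpha_m(i))_m$ is bounded for each $i$. A countable
product of finite sets is compact and metrizable, so there are
$\alpha\in B$ and a subsequence with $\alpha_{m_n}\in[\alpha|n]$ for all
$n$. By Claim 2, $f=x_\alpha\in F$.

Finally, for $s\in A$ the function $x_s$ vanishes identically on
$M_{|s|}$, whereas no member of $F$ does. So the complement of $F$ is an
open set as required in (iii), and Theorem \ref{criterion} applies.
\end{proof}

Since regular Hausdorff spaces are strongly Hausdorff, Theorem
\ref{kleene} contains Schr\"oder's theorem \cite{Schroder} that
$\N^{\N^\N}$ is not regular. It also completes the answer to the question
about Escard\'o's category.

\begin{thm}\label{answer}
The category $\EE$ of compactly generated Hausdorff locales does not have
binary products. No full subcategory of $\EE$ containing $\N$ and
$\N_\infty$ is cartesian closed.
\end{thm}

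\begin{proof}
The first statement is Example \ref{product}. Suppose that $\CC$ is a
cartesian closed full subcategory containing $\N$ and $\N_\infty$. Its
terminal object receives exactly one map from $\N$, so it is a one-point
space. Lemma \ref{identify}(2), applied to $X=\N$, shows that $\CC$
contains a copy of the Baire space. Applied to this copy, it shows that
$\CC$ contains a copy of $\N^{\N^\N}$. This contradicts Theorem
\ref{kleene}.
\end{proof}

So $\EE$ is a proper subcategory of $\KK$. The products and function
spaces which $\KK$ supplies have the expected points and compact subsets.

\begin{cor}
The assignment $X\mapsto CX$ is a full and faithful functor from $\KK$ to
the cartesian closed category of $k$-spaces. It preserves finite products
and exponentials.
\end{cor}

\begin{proof}
For $X,Z\in\KK$, we have $X\cong h(CX)$. Lemmas \ref{reflection} and
\ref{spatial} give
\[
\Hom(X,Z)\cong\Hom(CX,Z)\cong\Hom(CX,CZ).
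\]
A continuous map of $k$-spaces is a homeomorphism as soon as it induces a
bijection on maps from every compact Hausdorff space $S$. Such an $S$
lies in $\KK$, and $CS=S$. The bijections
\[
\Hom(S,C(X\otimes Y))\cong\Hom(S,X\otimes Y)
\cong\Hom(S,CX)\times\Hom(S,CY)
\]
therefore show that products are preserved. The bijections
\[
\Hom(S,C[Y,Z])\cong\Hom(S\otimes Y,Z)\cong\Hom(S\times CY,CZ)
\]
then show that exponentials are preserved.
\end{proof}

We end with a description of $\KK$ in terms of spaces.

\begin{thm}
The following conditions on a Hausdorff locale $X$ are equivalent.
\begin{enumerate}
\item[(1)] $X$ is a $k_H$-locale.
\item[(2)] $X$ is a strongly Hausdorff space, and a function from $X$ to
a strongly Hausdorff space is continuous whenever it is continuous on
each compact subspace.
\item[(3)] $X$ is a strongly Hausdorff space which admits no strictly
finer strongly Hausdorff topology with the same compact subsets.
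\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). The frame $\OO(X)\cong\OO(kX)$ is a subframe of the
topology $\OO(CX)$, so $X$ is spatial. A function as in (2) gives a cocone
on $\TT(X)$ in $\Haus$. The continuous map induced by this cocone agrees
with the function at every point.

(2)$\Rightarrow$(3). A finer topology with the same compact subsets
agrees with the given one on each of them, because a continuous bijection
of compact Hausdorff spaces is a homeomorphism. Now apply (2) to the
identity function.

(3)$\Rightarrow$(1). By Lemma \ref{spatial}, $\OO(kX)$ is a topology on
$X$ lying between the given topology and its $k$-modification. It thus
has the same compact subsets, and it is strongly Hausdorff. By (3), it
equals $\OO(X)$, so $\kappa_X$ is an isomorphism.
\end{proof}

\end{document}
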